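# Stable one-dimensional sheaves on the quadric in every bidegree: classification, rationality and Betti numbers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S=\mathbb P^1\times\mathbb P^1$ over $\mathbb C$, polarized by $\mathcal O(1,1)$. For $a,b\ge1$, let $M=M(a,b,\chi)$ be the moduli space of stable one-dimensional sheaves of bidegree $(a,b)$ and Euler characteristic $\chi$. It is smooth and irreducible of dimension $2ab+1$ [LP], and it is projective when $\gcd(\chi,a+b)=1$. Twisting by $\mathcal O(1,1)$, we assume throughout that
$$0<\mu:=\frac{\chi}{a+b}\le 1 .$$

### Previous results

**Classification.** Maican [M1] classified the sheaves in $M(2,4,1)$ into five families. He also proved that this space is rational and computed its Betti numbers. The bidegrees $(1,b)$, $(2,2)$, $(2,3)$ and $(3,3)$ are studied case by case in [BH, M2]. In arbitrary bidegree, Larson and Vemulapalli [LV], building on Wood's parametrization of ideal classes, classified line bundles on *smooth* curves by pairs of splitting types.

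**Rationality.** The standard argument with $g$ points on a curve of genus $g$, combined with twisting and duality, shows that $M$ is rational if $\chi\equiv\pm1\pmod{\gcd(a,b)}$. Schofield [Sc] reduced moduli of quiver representations, and many moduli spaces of sheaves on $\mathbb P^2$, birationally to matrices up to conjugation.

**Betti numbers.** The intersection Betti numbers of the projective moduli spaces do not depend on $\chi$ [MS]. Zhao [Z1] proved the refined Gopakumar–Vafa/Pandharipande–Thomas correspondence for the quadric. It expresses these numbers through refined stable pair invariants; see [Z2] for the link between stable pairs and Nekrasov's partition function.

### New results

We extend Maican's classification to all $(a,b,\chi)$. A pair of integer sequences $e_1\ge\dots\ge e_a$ and $f_1\ge\dots\ge f_a$ is *admissible* if
$$\sum_i(e_i+1)=\chi,\qquad \sum_i(e_i-f_i)=b,\qquad f_i\le e_{i+1}\quad(1\le i<a).$$
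Put $u(f,e)=\sum_{i,j}\max(0,f_i-e_j-1)$.

**Theorem A.** *Every $F\in M(a,b,\chi)$ has a resolution, unique up to isomorphism,*
$$0\to\bigoplus_{j=1}^a\mathcal O(-1,f_j)\xrightarrow{\ \varphi\ }\bigoplus_{i=1}^a\mathcal O(0,e_i)\to F\to0. \tag{1}$$
*The set $M_{e,f}$ of sheaves of type $(e,f)$ is non-empty if and only if $(e,f)$ is admissible. In that case it is locally closed, smooth, irreducible and unirational, of codimension*
$$u(e,e)+u(f,f)-2u(f,e),$$
*and its general member is a line bundle on a smooth curve.*

Lemma 2 says exactly which matrices $\varphi$ give stable sheaves. For smooth supports, the resolution, the inequalities and the dimension formula are in [LV]. The new assertion is that they govern the whole moduli space: singular, reducible and non-reduced supports create no further strata. For $M(2,4,1)$, three strata replace Maican's five.

Let $Y_h$ be the variety of pairs of $h\times h$ matrices up to simultaneous conjugation.

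**Theorem B.** *Let $h=\gcd(a,b,\chi)$. Then $M(a,b,\chi)$ is birational to $Y_h\times\mathbb A^{2ab-h^2}$. In particular, it is rational if $h\le4$, and stably rational if $h$ divides $420$.*

The last sentence uses the known rationality of $Y_h$ for $h\le4$ [F] and its stable rationality for $h\mid420$ (see [BL, Sc]). Thus $M$ is rational whenever $\gcd(\chi,a+b)=1$. An example not covered by the standard argument is $M(5,5,3)$. For the remaining $h$, stable rationality of $M$ is equivalent to the classical problem for $Y_h$.

Finally, put $(q)_n=\prod_{i=1}^n(1-q^i)$. Define $J_{m,n}\in\mathbb Q(q,z,Q)$ by $J_{0,0}=1$ and
$$J_{m,n}=\sum_{i=0}^m\sum_{j=0}^n\frac{q^{(i-j)^2}z^iQ^{j-i}}{(q)_{m-i}(q)_{n-j}}\,J_{i,j}. \tag{2}$$
This is the fermionic recursion of [FJ, BF] for affine $\mathfrak{sl}_2$. Expand in Laurent series in $Q$ and set
$$N_{a,b}=(1-z^a)\,[\Lambda^aQ^{a+b}]\ \log\sum_{n\ge0}J_{n,n}\Lambda^n ,$$
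where the brackets extract a coefficient. Write $P(M)=\sum_i b_{2i}(M)q^i$.

**Theorem C.** *$N_{a,b}$ is a Laurent polynomial in $z$. If $\gcd(\chi,a+b)=1$, then*
$$P(M(a,b,\chi))=(q-1)\,q^{a(b+1)}\sum_{k\equiv-\chi\ (\mathrm{mod}\ a)}[z^k]\,N_{a,b}.$$

In view of [Z1], I do not claim the first determination of these Betti numbers. What Theorem C contributes is this explicit formula and an elementary proof that uses no stable pairs.

## 2. Proof of Theorem A

Let $\pi:S\to\mathbb P^1$ be the second projection, and let $x,y$ be a basis of $H^0(\mathcal O(1,0))$. The letter $L$ denotes a fibre of $\pi$ over a closed point. Lemmas 1 and 2 hold over any field.

A *pencil* $X$ is a pair of maps $A,B:X_1\to X_0$ of coherent sheaves on $\mathbb P^1$. It is *regular* if $X_0$ and $X_1$ are vector bundles of the same rank $r$ and
$$\varphi=xA+yB:\ \pi^*X_1(-1,0)\to\pi^*X_0$$
has non-zero determinant. Then $F_X=\operatorname{coker}\varphi$ is pure, of bidegree $(r,\deg X_0-\deg X_1)$, and $\chi(F_X)=\chi(X_0)$.

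**Lemma 1.** *The functor $X\mapsto F_X$ on regular pencils is fully faithful. We have $X_0\cong\pi_*F_X$, $X_1\cong\pi_*(F_X(-1,0))$ and $\operatorname{Hom}(\mathcal O_L,F_X)=0$. A one-dimensional sheaf $F$ has the form $F_X$ if*
$$\operatorname{Hom}(\mathcal O_L,F)=\operatorname{Hom}(F,\mathcal O_L(-1))=0\quad\text{for all }L. \tag{3}$$

*Proof.* Since $R\pi_*\mathcal O(-1,0)=0$, morphisms of cokernels lift uniquely to the resolutions. Pushing the resolution forward gives the formulas for $X_0$ and $X_1$. By adjunction, $\operatorname{Hom}(\mathcal O_L,F)$ vanishes for all $L$ exactly when $\pi_*F$ is torsion-free.

Assume (3). The fibres of $R^1\pi_*(F(-1,0))$ are the spaces $H^1(F|_L(-1))=\operatorname{Hom}(F,\mathcal O_L(-1))^*$, so this sheaf vanishes. So does $R^1\pi_*F$, because $F$ is a quotient of $F(-1,0)^{\oplus2}$. The resolution of the diagonal in $S\times_{\mathbb P^1}S$ now gives the relative Beilinson sequence
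$$0\to\pi^*\pi_*(F(-1,0))\otimes\mathcal O(-1,0)\to\pi^*\pi_*F\to F\to0 .$$
The sheaf $\pi_*F$ is torsion-free, hence so is $\pi_*(F(-1,0))$. Their ranks agree because $F$ is torsion. ∎

For a pencil $X'$ with equal ranks, put
$$\theta(X')=(1-\mu)\chi(X'_0)+\mu\deg X'_1 .$$
If $X'$ is regular and $F_{X'}$ has bidegree $(a',b')$, then $\theta(X')=\chi(F_{X'})-\mu(a'+b')$.

**Lemma 2.** *Let $X$ be regular, and let $F_X$ have invariants $(a,b,\chi)$. Then $F_X$ is stable if and only if both of the following hold.*

1. *$\theta(X')<0$ for every subpencil $X'$ consisting of two subbundles of the same rank $r$, with $0<r<a$.*
2. *If $\mu=1$, then $A(X_1)+B(X_1)=X_0$.*

*Proof.* For $X'$ as in condition 1, both $X'$ and $X/X'$ are regular, so $F_{X'}$ is a proper subsheaf of $F_X$. If condition 2 fails, the subpencil $X_1\rightrightarrows A(X_1)+B(X_1)$ gives a proper subsheaf of slope $1$. So both conditions are necessary.

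Conversely, suppose $F_X$ is not stable. It then has a proper stable subsheaf $F'$ of slope at least $\mu>0$. Since $\mathcal O_L(-1)$ is stable of slope $0$ and $F'\subset F_X$, the sheaf $F'$ satisfies (3). Hence $F'=F_{X'}$ for a proper regular subpencil $X'$ with $\theta(X')\ge0$.

Saturating $X'_0$ and $X'_1$ does not decrease $\theta$. If the rank of $X'$ is less than $a$, condition 1 therefore fails. If the rank is $a$, then $\theta(X')\ge0=\theta(X)$ forces $X_1'=X_1$. Since $X'\neq X$, it also forces $\mu=1$, and condition 2 fails. ∎

**The resolution.** The sheaves $\mathcal O_L$ and $\mathcal O_L(-1)$ are stable of slopes $1$ and $0$. Since $0<\mu\le1$ and $a\ge1$, every $F\in M$ satisfies (3). Lemma 1 gives (1) and its uniqueness.

**Admissibility is necessary.** The two equalities record $\chi$ and $b$. Suppose $f_i>e_{i+1}$ for some $i<a$. Then the first $i$ summands on each side form a subpencil $X'$. The numbers
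$$\theta_j=(1-\mu)(e_j+1)+\mu f_j$$
are non-increasing in $j$, and their sum is $0$. Hence $\theta(X')=\theta_1+\dots+\theta_i\ge0$, contradicting Lemma 2.

**Admissibility is sufficient.** For an admissible pair, all the numbers $e_i-f_i$, $e_{i+1}-f_i$ and $e_1-f_a$ are non-negative. Take $A$ diagonal, and take $B$ supported in the positions $(i+1,i)$ and $(1,a)$. Choose general binary forms as entries. Then
$$\det\varphi=x^aP\pm y^aR,$$
where $P$ and $R$ have degree $b$ and $PR$ is squarefree.

At a singular point of this curve we would have $x^{a-1}P=y^{a-1}R=0$. This forces $x=R=0$ or $y=P=0$. In either case the derivative along the second factor is non-zero. So the curve is smooth, and it is connected because it is ample. The cokernel is a line bundle on it, hence is stable.

**The strata.** The type of $F$ is equivalent to the data of all $h^0(F(0,n))$ and $h^0(F(-1,n))$. There are finitely many admissible types, so $M_{e,f}$ is locally closed. Give it the reduced structure. Put
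$$E_0=\bigoplus\mathcal O(e_i),\quad E_1=\bigoplus\mathcal O(f_j),\quad V=\operatorname{Hom}(E_1,E_0)^{\oplus2},\quad G=(\operatorname{Aut}E_0\times\operatorname{Aut}E_1)/\mathbb G_m .$$
Let $V^s\subset V$ be the open set of regular pencils with stable cokernel. Stable sheaves are simple. So, by Lemma 1, the fibres of the surjection $V^s\to M_{e,f}$ are free $G$-orbits.

The construction in Lemma 1 commutes with base change in flat families, since the higher direct images vanish. A family of bundles on $\mathbb P^1$ of constant splitting type over a reduced base is locally constant. Applying this to étale-local universal sheaves shows that $V^s\to M_{e,f}$ is a $G$-torsor, as in [LV, §2]. Thus $M_{e,f}$ is smooth, irreducible and unirational.

Riemann–Roch gives
$$\dim V=2\big(a^2+ab+u(f,e)\big),\qquad \dim G=2a^2+u(e,e)+u(f,f)-1,$$
and the codimension follows. Smoothness of the curve $\det\varphi=0$ is an open condition, and we showed that it is non-empty. This proves Theorem A. ∎

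In particular, every component of a Brill–Noether locus $\{h^0(F(0,n))\ge k\}\subset M$ is the closure of a stratum. No component consists entirely of sheaves on singular curves.

## 3. Maican's case in every genus

We use a standard fact here and in §5. If $\gcd(\chi,a+b)=1$, then $M$ spreads out to a smooth projective scheme over some $\mathbb Z[1/N]$. Its $\mathbb F_q$-points are the isomorphism classes of stable sheaves over $\mathbb F_q$, each with automorphism group $\mathbb F_q^\times$. If their number is a rational function of $q$, the Weil conjectures show that this function is $P(M)$.

**Corollary 3.** *The space $M(2,b,1)$ is the disjoint union of strata indexed by $0\le k\le l\le(b-1)/2$, of codimension $2k+\max(0,b-2l-2)$. The stratum $(k,l)$ consists of the cokernels of the maps*
$$\varphi=xA+yB:\ \mathcal O(-1,-1-l)\oplus\mathcal O(-1,l-b)\to\mathcal O(0,k)\oplus\mathcal O(0,-1-k)$$
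*with $\det\varphi\ne0$ and $A_{21}B_{22}\ne A_{22}B_{21}$. Moreover,*
$$P(M(2,b,1))=\frac{q^{2b+4}-1}{q-1}\,[T^{b-1}]\frac1{(1-T)(1-qT)^2(1-q^2T)(1-q^2T^2)}.$$

*Proof.* The types and codimensions come from Theorem A. Since $\chi=1$, a subpencil of line subbundles destabilizes exactly when $\deg X_0'\ge0$, that is, when $X_0'=\mathcal O(k)$. Such a subpencil exists exactly when the map $\psi:X_1\to\mathcal O(-1-k)^{\oplus2}$ given by the second rows of $A$ and $B$ has a kernel. This proves the first part.

Now count over $\mathbb F_q$. The pair $(X_1,\psi)$ is a subsheaf of $\mathcal O(-1-k)^{\oplus2}$ of colength $b-1-2k$. Subsheaves of finite colength have the classical generating function $\zeta(T)\zeta(qT)$, where $\zeta(T)=1/((1-T)(1-qT))$.

Let $j$ be the degree of the gcd of the entries of $\psi$. Since $\psi$ is injective, this gcd is also $\gcd(\varphi_{21},\varphi_{22})$. There are $q^{4k+2b+6}$ possible first rows, of which $q^{2k+2+j}$ give $\det\varphi=0$. Dividing by $|\operatorname{Aut}X_0|/(q-1)=(q-1)q^{2k+2}$, we see that each subsheaf contributes
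$$\frac{q^{2k+2b+4}-q^j}{q-1}.$$
Factoring out the gcd shows that the subsheaves weighted by $q^j$ have generating function
$$\zeta(T)\zeta(qT)\frac{\zeta(qT^2)}{\zeta(T^2)}=\zeta(T)\zeta(qT)\frac{1-T^2}{1-q^2T^2}.$$
Summing over $k$ gives the formula. ∎

The first factor agrees with the divisibility theorem of [Z3]. For $b=4$ we obtain
$$(1+q+\dots+q^{11})(1+2q+5q^2+8q^3+5q^4+2q^5+q^6),$$
which is Maican's polynomial. The strata $(1,1)$ and $(0,0)$ are his $\mathbf M_2$ and $\mathbf M_2'$. His three other families together form the single stratum $(0,1)$.

## 4. Proof of Theorem B

In this section quotients are rational quotients, and $\sim$ denotes birational equivalence. We use the *no-name lemma*: if a linear algebraic group $\Gamma$ acts generically freely on $U$, and $W\to U$ is an equivariant affine bundle of rank $n$, then $W/\Gamma\sim U/\Gamma\times\mathbb A^n$.

**Lemma 4.** *Let $R=R'\otimes\mathrm{Mat}_h$ be a finite-dimensional $\mathbb C$-algebra with $R/\operatorname{rad}R=\prod\mathrm{Mat}_{n_i}$ and $\gcd(n_i)=h$. Put $\Gamma=R^\times/\mathbb G_m$ and $H=\mathrm{PGL}_h\subset\Gamma$. If $\Gamma$ acts generically freely on an irreducible variety $U$, then*
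$$U/H\sim U/\Gamma\times\mathbb A^{\dim R-h^2}.$$

*Proof.* The generic fibre of $U\dashrightarrow U/\Gamma$ gives a $\Gamma$-torsor $\mathcal T$ over $K=\mathbb C(U)^\Gamma$. The unit group of any finite-dimensional $K$-algebra has trivial $H^1$, by the general form of Hilbert's Theorem 90. By twisting, the boundary map $\partial:H^1(K,\Gamma)\to\operatorname{Br}K$ is therefore injective.

The projections $R\to\mathrm{Mat}_{n_i}$ show that the index of $\partial\mathcal T$ divides every $n_i$, hence divides $h$. So $\partial\mathcal T$ is the class of a central simple algebra $D$ of degree $h$. By injectivity, $\mathcal T$ is induced from the corresponding $H$-torsor.

Thus $\mathcal T/H$ is the twist of $\Gamma/H=R^\times/\mathrm{GL}_h$ by this torsor. On this coset space, left translation by $H$ agrees with conjugation. Hence
$$\mathcal T/H\cong(R'\otimes D)^\times/D^\times .$$
Choose a basis $r_1,\dots,r_n$ of $R'$. The map
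$$\sum r_i\otimes d_i\mapsto(d_2d_1^{-1},\dots,d_nd_1^{-1})$$
is birational from this quotient to the affine $K$-space $D^{n-1}$, which has dimension $\dim R-h^2$. ∎

**Step 1: the open stratum.** Exchanging the rulings, assume $a\le b$. Take
$$e_i=\lfloor(\chi-i)/a\rfloor,\qquad f_i=\lfloor(\chi-b-i)/a\rfloor .$$
Both sequences have spread at most $1$. Also $f_i<e_i$, and $f_j\le e_i$ for all $i,j$. This type is admissible and has codimension $0$. Hence $M\sim V/G$ in the notation of §2. The space $U=\operatorname{Hom}(E_1,E_0)$ has dimension $a^2+ab$.

**Step 2: a slice.** Fix $o\in\mathbb P^1$ and trivialize $\mathcal O(1)$ at $o$. The map $V\to\mathrm{Mat}_a$ given by $(A,B)\mapsto B(o)$ is surjective and $G$-equivariant. The values at $o$ of $\operatorname{Aut}E_0$ and of $\operatorname{Aut}E_1$ include all invertible upper triangular matrices. By the Bruhat decomposition, the antidiagonal permutation matrix $w$ has a dense orbit. Therefore $M\sim W/\Gamma$, where
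$$W=\{(A,B):B(o)=w\},\qquad\Gamma=R^\times/\mathbb G_m,$$
$$R=\{(g_0,g_1)\in\operatorname{End}E_0\times\operatorname{End}E_1:\ g_0(o)w=wg_1(o)\}.$$
Density of the orbit gives $\dim R=2a^2-a^2=a^2$.

The algebra $R$ is the endomorphism algebra of the triple
$$(E_0,E_1,w)=\bigoplus_i\big(\mathcal O(e_i),\mathcal O(f_{a+1-i}),1\big).$$
Each summand has endomorphism ring $\mathbb C$. The isomorphism class of the summand changes after position $i$ exactly when $i\equiv\chi$ or $i\equiv b-\chi\pmod a$, and no class recurs. So the multiplicities of the summands have gcd equal to $\gcd(a,\chi,b-\chi)=h$. Thus $R$ has the form required in Lemma 4. As a representation of $H=\mathrm{PGL}_h$, the space $U$ is a sum of $(a^2+ab)/h^2\ge2$ copies of $\mathrm{Mat}_h$.

**Step 3: $\Gamma$ acts generically freely on $U$.** Consider the pairs $(A,\beta)\in U\times\mathrm{Mat}_a$ for which the linear equations
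$$g_0A=Ag_1,\qquad g_0(o)\beta=\beta g_1(o)$$
have only scalar solutions. They form an open $G$-invariant set. If it is non-empty, it meets $U\times\{w\}$, which proves the claim.

Take $A=\operatorname{diag}(p_1,\dots,p_a)$, where the $p_i$ are pairwise coprime, $\deg p_i=e_i-f_i\ge1$ and $p_i(o)=1$. The first equation reads
$$(g_0)_{ij}\,p_j=p_i\,(g_1)_{ij}.$$
It gives $g_0(o)=g_1(o)$; call this matrix $\gamma$. For $i\ne j$, the form $p_i$ divides $(g_0)_{ij}$, which has degree $e_i-e_j\le1$. So $(g_0)_{ij}$ vanishes for $i>j$, and is a constant multiple of $p_i$ for $i<j$. Hence $\gamma$ is upper triangular, and it determines $g_0$ and $g_1$.

Let $\beta$ be the lower triangular nilpotent Jordan block. A matrix commuting with $\beta$ is a polynomial in $\beta$, so if it is upper triangular it is scalar. The open set is therefore non-empty.

**Step 4: conclusion.** The projection $W\to U$, $(A,B)\mapsto A$, is a $\Gamma$-equivariant affine bundle of rank $ab$. Since $ab\ge a^2-h^2$, the no-name lemma and Lemma 4 give
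$$M\sim U/\Gamma\times\mathbb A^{ab}\sim U/H\times\mathbb A^{ab-a^2+h^2}.$$
The group $H$ acts generically freely on $\mathrm{Mat}_h^{\oplus2}$. The no-name lemma therefore gives $U/H\sim Y_h\times\mathbb A^{a^2+ab-2h^2}$, and Theorem B follows. ∎

## 5. Proof of Theorem C

We count pencils over $\mathbb F_q$ while varying a stability condition. The idea of counting objects whose slopes are bounded on one side comes from Mozgovoy–Schiffmann [MoS]. The variation from an explicit initial chamber is modelled on Bousseau's work on $\mathbb P^2$ [Bo].

Assume $\gcd(\chi,a+b)=1$, so that $0<\mu<1$. For an arbitrary pencil $X$, put
$$r_i=\operatorname{rk}X_i,\quad d_0=\deg X_0,\quad d_1=\deg (X_1(-1)),\quad\rho=r_0-r_1,\quad\delta=d_0-d_1 .$$
Let $\varepsilon=\min(\mu,1-\mu)$. For integers $n\ge0$ define
$$\nu_n(X)=\frac{(1-\mu)d_0+\mu d_1-n\varepsilon\rho}{(1-\mu)r_0+\mu r_1},$$
with value $+\infty$ on torsion pencils. Each $\nu_n$ defines Harder–Narasimhan (HN) filtrations in the abelian category of pencils. Twisting by $\mathcal O(1)$ adds $1$ to $\nu_n$, and $|\nu_{n+1}-\nu_n|\le1$ on non-torsion pencils.

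### 5.1. Two lemmas

By [GK], there is a long exact sequence
$$\cdots\to\operatorname{Ext}^k(X,Y)\to\bigoplus_{i=0,1}\operatorname{Ext}^k(X_i,Y_i)\to\operatorname{Ext}^k(X_1,Y_0)^{\oplus2}\to\operatorname{Ext}^{k+1}(X,Y)\to\cdots. \tag{4}$$
By Riemann–Roch, the Euler form $\langle\ ,\ \rangle$ therefore satisfies
$$\langle X,Y\rangle-\langle Y,X\rangle=2\big(\rho(X)\delta(Y)-\rho(Y)\delta(X)\big). \tag{5}$$

**Lemma 5.** *Let $s\in\mathbb R$. If all $\nu_n$-HN slopes of $X$ are $\le s$ and all those of $Y$ are $\ge s$, then $\operatorname{Ext}^2(X,Y)=0$.*

*Proof.* Write $\phi_1,\phi_2$ for the two maps of either pencil. By (4) and Serre duality, after relabelling and a change of sign, $\operatorname{Ext}^2(X,Y)^*$ is the space of pairs $\psi_1,\psi_2:Y_0\to X_1(-2)$ with
$$\phi_1\psi_2=\phi_2\psi_1,\qquad\psi_1\phi_2=\psi_2\phi_1 .$$
The product $\phi_i\psi_j\phi_k$ is then symmetric in its indices. So $(\psi_i\phi_j,\phi_i\psi_j)$ is a morphism of pencils $Y\to X(-2)$. It vanishes by the slope assumption.

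Hence each $\psi_j$ factors through a map $C\to K(-2)$, where
$$C=Y_0/(\operatorname{im}\phi_1+\operatorname{im}\phi_2),\qquad K=\ker\phi_1\cap\ker\phi_2\subset X_1 .$$
The pencil $(0\rightrightarrows C)$ is a quotient of $Y$, so all HN slopes of the sheaf $C$ are $\ge s$. The pencil $(K\rightrightarrows0)$ is a subobject of $X$, so all HN slopes of $K(-1)$ are $\le s$. Thus $\psi_j=0$. ∎

If $\rho(X)=0$, the slope $\nu_n(X)=(d_0-\mu\delta)/r_0$ does not depend on $n$. Call $X$ *limit semistable* if it is regular and no subpencil with $\rho=0$ has larger slope.

**Lemma 6.** *Let $s\in\mathbb R$.*

1. *Non-zero $\nu_0$-semistable pencils of slope $s$ exist only for $s\in\mathbb Z$. They are the pencils $\mathcal O(s+1)^{\oplus j}\rightrightarrows\mathcal O(s)^{\oplus i}$ with zero maps.*
2. *If $X$ is $\nu_n$-semistable of slope $s$, the degree of each line bundle summand of $X_0$ and $X_1(-1)$ differs from $s$ by at most $\delta-s\rho$. In particular, $\delta\ge s\rho$.*
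3. *Fix upper bounds on $r_0+r_1$ and $\delta$. For large $n$, the $\nu_n$-semistable pencils within these bounds and of slope in $[-1,1]$ are exactly the limit semistable ones.*

*Proof.* (1) The subobject $(0\rightrightarrows X_0)$ and the quotient $(X_1\rightrightarrows0)$ show that the summands of $X_0$ have degree $\le s$ and those of $X_1$ have degree $\ge s+1$. So the maps vanish, and the assertion follows.

(2) By (1), we may assume $n>0$. For $m\in\mathbb R$, the summands of $X_0$ and $X_1(-1)$ of degree $>m$ define a subpencil $X^{>m}$. Semistability forces
$$\rho(X^{>m})\ge1\quad\text{if }m\ge s\text{ and }X^{>m}\ne0,$$
$$\rho(X/X^{>m})\le-1\quad\text{if }m<s\text{ and }X^{>m}\ne X.$$
The claim now follows from the identity
$$\delta-s\rho=\int_s^\infty\rho(X^{>m})\,dm-\int_{-\infty}^s\rho(X/X^{>m})\,dm .$$

(3) First fix a pencil $X$ of vector bundles. If $\rho(X)\ne0$, then $|\nu_n(X)|\to\infty$. Suppose $\rho(X)=0$. The degrees of subpencils are bounded above. So for large $n$, no subpencil with $\rho>0$ destabilizes, while any given subpencil with $\rho<0$ does. By Kronecker's normal form over $\mathbb F_q(\mathbb P^1)$, a subpencil with $\rho<0$ exists exactly when $X$ is not regular.

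This proves the assertion for each individual $X$. By (2), only finitely many pencils within the bounds are semistable of slope in $[-1,1]$ for some $n$. So the threshold for $n$ is uniform. ∎

### 5.2. Generating series

Attach to $X$ the monomial $\mathbf m_X=u^{r_0}v^{r_1}z^{-d_0}Q^\delta$ and the integer
$$c(X)=\tfrac12\big(\langle X,X\rangle-r_0-r_1\big)-\rho\delta .$$
For a class $\mathcal C$ of pencils, sum over isomorphism classes to define
$$[\mathcal C]=\sum_{X\in\mathcal C}\frac{(-1)^{r_0+r_1}q^{c(X)}}{|\operatorname{Aut}X|}\,\mathbf m_X .$$
Define an associative product $*$ and an automorphism $\tau$ of it by
$$\mathbf m_Y*\mathbf m_X=q^{-2\delta(Y)\rho(X)}\mathbf m_Y\mathbf m_X,\qquad\tau(\mathbf m_X)=q^{\rho^2}z^{r_0}Q^{-\rho}\mathbf m_X .$$
Then $\tau[\mathcal C]=[\mathcal C\otimes\mathcal O(-1)]$. The product $*$ is the ordinary one if the left factor has $\delta=0$ or the right factor has $\rho=0$.

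If $\operatorname{Ext}^2(X,Y)=0$, the groupoid of extensions with subobject $Y$ and quotient $X$ has mass $q^{-\langle X,Y\rangle}/(|\operatorname{Aut}X||\operatorname{Aut}Y|)$. By (5),
$$c(X\oplus Y)-c(X)-c(Y)-\langle X,Y\rangle=-2\delta(Y)\rho(X).$$
So, by Lemma 5, cutting HN filtrations at a given slope factors the generating series as a $*$-product, with the subobject on the left.

Let $\mathcal F_n$ be the class of pencils with all $\nu_n$-HN slopes $\le0$. Let $\mathcal W_n$ be the class with all such slopes in $(-1,1]$. Both include the zero pencil. Put
$$F_n=[\mathcal F_n],\qquad\Phi_n=[\mathcal W_n\cap\mathcal F_n],\qquad\Psi_n=[\mathcal W_n\cap\mathcal F_{n+1}].$$
An upper bound on HN slopes excludes torsion. It also bounds from above the degrees of the summands of $X_0$ and of $\ker A\cap\ker B$, hence those of $X_1$. So $F_n$ is well defined and invertible in the ring of series in which $d_0$ and $d_1$ are bounded above for each pair of ranks. For the same reason, $\mathcal W_n$ contains only finitely many pencils of given ranks.

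Now cut $\nu_n$-HN filtrations at slope $-1$. The class $\mathcal F_{n+1}$ is closed under subobjects and extensions. It contains $\mathcal F_n\otimes\mathcal O(-1)$ and is contained in $\mathcal F_n\otimes\mathcal O(1)$. Therefore
$$F_n=\Phi_n*\tau F_n,\qquad F_{n+1}=\Psi_n*\tau F_n .$$
It follows that $V_n=F_0*F_n^{-1}$ satisfies
$$V_0=1,\qquad V_{n+1}=V_n*\Phi_n*\Psi_n^{-1},\qquad\Phi_0*\tau V_n=V_n*\Phi_n. \tag{6}$$
All the series in (6) lie in $\mathbb Q[z^{\pm1},Q^{\pm1}][[u,v]]$.

### 5.3. Passage to the limit

By Lemma 6(2), the coefficient of $u^iv^j$ in $\Phi_n$ or $\Psi_n$ has $Q$-order at least $-i-j$. This bound passes to products and inverses, hence to $V_n$.

Consider pencils in $\mathcal W_n$ with bounded ranks and with $\delta$ bounded above. By the same estimate, their HN factors also have $\delta$ bounded above. By Lemma 6(3), for large $n$ these factors are limit semistable, and the $\nu_n$- and $\nu_{n+1}$-HN filtrations coincide. Hence, $Q$-adically in each coefficient,
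$$\lim\Phi_n=\lim\Psi_n=\Phi_\infty:=\prod_{-1<s\le0}Z_s .$$
Here $Z_s$ is the series of limit semistable pencils of slope $s$, including zero. It involves $u$ and $v$ only through $\Lambda=uv$.

By (6), $V_n$ converges to a series $V_\infty\in\mathbb Q[z^{\pm1}]((Q))[[u,v]]$ satisfying
$$\Phi_0*\tau V_\infty=V_\infty*\Phi_\infty .$$
Put $Z=\prod_{k\ge0}\Phi_\infty(z^k\Lambda)$, which converges $z$-adically in each coefficient. Then $Z=\Phi_\infty\cdot\tau Z$. So $J=V_\infty Z$ satisfies $J=\Phi_0*\tau J$.

By Lemma 6(1) and the formula $|\mathrm{GL}_i(\mathbb F_q)|=(-1)^iq^{\binom i2}(q)_i$, we have
$$\Phi_0=\sum_{i,j\ge0}\frac{u^iv^j}{(q)_i(q)_j}.$$
The equation $J=\Phi_0*\tau J$ is therefore exactly (2). Its solution with constant term $1$ is unique, so $J=\sum J_{m,n}u^mv^n$.

Let $V_\infty^0$ be the part of $V_\infty$ with $\rho=0$. Then $\sum J_{n,n}\Lambda^n=V_\infty^0Z$. Taking logarithms gives
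$$N_{a,b}=(1-z^a)[\Lambda^aQ^{a+b}]\log V_\infty^0+[\Lambda^aQ^{a+b}]\log\Phi_\infty .$$
This is a Laurent polynomial in $z$. That holds for every prime power $q$, hence also for $q$ an indeterminate.

Now sum the coefficients of $z^k$ over $k\equiv-\chi\pmod a$. The first term contributes zero. In the second term, the relevant slope $(d_0-\chi)/a$ is an integer in $(-1,0]$, so it is $0$. The sum is therefore
$$[\Lambda^aQ^{a+b}z^{-\chi}]\log Z_0 .$$
A non-zero regular pencil of slope $0$ has $\delta\ge r_0>0$ and $d_0=\mu\delta$. By coprimality, $\delta$ is a positive multiple of $a+b$. So this coefficient of $\log Z_0$ equals the same coefficient of $Z_0$.

By Lemmas 1 and 2, the map $X\mapsto F_{X(-1)}$ identifies the pencils counted by this coefficient with the stable sheaves of invariants $(a,b,\chi)$. Indeed, for a subpencil $X'$ with equal ranks, $\theta(X'(-1))$ is its rank times its slope, and coprimality excludes equality in Lemma 2. These pencils have $\langle X,X\rangle=-2ab$, so $c(X)=-a(b+1)$. The coefficient is thus
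$$\frac{q^{-a(b+1)}\,|M(\mathbb F_q)|}{q-1}.$$
Theorem C now follows from the fact recalled at the start of §3. ∎

For example,
$$(1-z)J_{1,1}=\frac{1-q^2z}{(1-q)^2(1-qQ)(1-qz/Q)},$$
which gives $P(M(1,b,1))=1+q+\dots+q^{2b+1}$, in agreement with $M(1,b,1)=\mathbb P^{2b+1}$.
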